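\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{claim}{Claim}
\newtheorem*{challenge}{Challenge}
\newtheorem*{thmintro}{Theorem~\ref{thm:main}}
\newtheorem*{corintro}{Corollary~\ref{cor:nowhere}}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcU}{\mathcal{U}}
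\newcommand{\mcV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Decompositions into straight line segments]{Nonshrinkable decompositions of $\R^n$ into points and straight line segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 3$ we construct a Cantor set of pairwise disjoint straight line segments in $\R^n$, running between two parallel hyperplanes, such that the space obtained by collapsing each segment to a point is not a manifold. Nonshrinkable decompositions into points and segments were known in dimension three, by work of S.~Armentrout and of R.~H.~Bing and W.~T.~Eaton. For $n\geq 4$ ours are the first nonshrinkable decompositions of $\R^n$ into convex sets, and they answer a question of R.~J.~Daverman.
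\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\geq 3$, and $h\colon\R^n\to\R$ denotes the last coordinate. A \emph{plane} is an affine subspace of dimension two, and a \emph{flat} is an affine subspace of codimension two.

By a \emph{decomposition} of $\R^n$ we mean a partition $\mcD$ into compact sets for which the quotient map $\pi\colon\R^n\to\R^n/\mcD$ is closed. It is \emph{shrinkable} if its elements can be made simultaneously small by homeomorphisms of $\R^n$ which are almost invisible in the quotient; see Section~\ref{S:background}. In that case the quotient is homeomorphic to $\R^n$. To describe a decomposition we list only its elements with more than one point.

The simplest possible elements are straight line segments, and it is an old problem to decide whether collapsing segments can change the topology of Euclidean space. In the plane it cannot, by R.~L.~Moore's theorem~\cite{Moo25}. Countably many segments can always be shrunk~\cite{Bin57a}, \cite[Section~8]{Dav86}. Having found his dogbone decomposition of $\R^3$ into points and tame arcs~\cite{Bin57b}, R.~H.~Bing proposed a candidate with a Cantor set of straight segments~\cite{Bin62}. S.~Armentrout~\cite{Arm70} gave the first decomposition of $\R^3$ into points and segments which was proved to yield a nonmanifold, and W.~T.~Eaton~\cite{Eat75} then showed that Bing's candidate is nonshrinkable too.

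In higher dimensions there are nonshrinkable decompositions into points and tame arcs, due to Eaton~\cite{Eat73}, and into points and a null sequence of cellular arcs, due to R.~J.~Daverman and J.~J.~Walsh~\cite{DW82}. These arcs are not straight. Daverman's problem list~\cite{Dav90} asks for nonshrinkable decompositions of $n$-space into points and straight line segments, or at least into convex sets. D.~M.~Halverson and D.~Repov\v{s}~\cite{HR13} proved that for $n\geq 4$ the quotient of $\R^n$ by a decomposition into convex sets always becomes a manifold after multiplication by $\R$. They pointed out that no such quotient was known which is not a manifold already. Our main theorem supplies one in every dimension.

\begin{thmintro}
For every $n\geq 3$ there is a Cantor set of pairwise disjoint straight line segments in $\R^n$, each joining $\{h=0\}$ to $\{h=1\}$, with the following properties.
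\begin{enumerate}
\item There are loops $\gamma^-$ in $\{h<1/3\}$ and $\gamma^+$ in $\{h>2/3\}$, disjoint from the segments, such that any two singular discs in $\R^n$ bounded by $\gamma^-$ and $\gamma^+$ meet a common segment.
\item The decomposition $\mcD$ given by these segments is not shrinkable, and $\R^n/\mcD$ is not a manifold.
\end{enumerate}
\end{thmintro}

Here is the difficulty. The segments have to catch every pair of discs, and already the flat discs require a family of lines with at least $2n-6$ parameters. On the other hand, meeting a given line is a condition of codimension $n-2$. So for $n\geq 4$ general position does not keep the segments apart.

We do not write down a defining sequence. Instead we compactify the space of singular discs, and attach to each limiting disc a closed set which is everywhere at least two dimensional, its \emph{trace}. We call an open set of segments \emph{rich} if it joins each relevant pair of traces in a way which is not confined to a plane (Definition~\ref{defn:rich}). The main step, Proposition~\ref{prop:separation}, is that any two rich sets contain rich subsets such that no segment of the first meets a segment of the second. Its proof has two halves. In Section~\ref{S:confine} we show that a rich set can be squeezed into an arbitrarily thin neighbourhood of finitely many narrow pieces of flats. This rests on the partition theorem of J.~D.~Halpern and H.~L\"auchli~\cite{HL66}. In Section~\ref{S:avoid} we show that a second rich set can avoid generic translates of these pieces, however many there are.

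The use of two discs to obstruct shrinking goes back to Bing~\cite{Bin57b}, and to Eaton~\cite{Eat73} in high dimensions. Our Lemma~\ref{lemma:antoine} is a version of the constructions of wild Cantor sets by L.~Antoine~\cite{Ant21}, W.~A.~Blankinship~\cite{Bla51}, and Daverman and R.~D.~Edwards~\cite{DE87}. The three dimensional examples of Armentrout, Bing and Eaton are not used, so we also obtain a new proof for $n=3$.

In Section~\ref{S:examples} we derive two further examples. One is a linear isotopy of a Cantor set which does not extend to an ambient isotopy. The other shows that the factor $\R$ in the theorem of Halverson and Repov\v{s} may be needed at every point.

\begin{corintro}
For every $n\geq 4$ there is a decomposition $\mcD$ of $\R^n$ into points and straight line segments such that $(\R^n/\mcD)\times\R\cong\R^{n+1}$, but no open subset of $\R^n/\mcD$ is homeomorphic to $\R^n$.
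\end{corintro}

Our use of compactness gives no picture of the segments, and so we leave the reader with the following.

\begin{challenge}
Describe explicitly a nonshrinkable decomposition of $\R^4$ into points and straight line segments.
\end{challenge}

\tableofcontents

\section{Background and definitions}\label{S:background}

\subsection{An obstruction to shrinking}

Let $\mcD$ be a decomposition of an open set $X\subseteq\R^n$. Then $X/\mcD$ is metrisable and $\pi\colon X\to X/\mcD$ is proper. We call $\mcD$ \emph{shrinkable} if for all open covers $\mathcal{A}$ of $X$ and $\mathcal{B}$ of $X/\mcD$ there is a homeomorphism $\varphi$ of $X$ such that $\varphi(\Delta)$ lies in a member of $\mathcal{A}$ for each $\Delta\in\mcD$, and $\pi\varphi$ is $\mathcal{B}$-close to $\pi$. By Bing's criterion this holds exactly when $\pi$ can be approximated by homeomorphisms~\cite[Section~5]{Dav86}. Segments are cellular, so the following is a special case of the approximation theorems of Armentrout~\cite{Arm71} for $n=3$, F.~Quinn~\cite{Qui82} for $n=4$ and L.~C.~Siebenmann~\cite{Sie72} for $n\geq 5$.

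\begin{thm}\label{thm:approx}
Let $\mcD$ be a decomposition of an open set $X\subseteq\R^n$ into points and segments. If $X/\mcD$ is an $n$-manifold, then $\mcD$ is shrinkable. \qed
\end{thm}

A \emph{singular disc} is a continuous map defined on $D^2$.

\begin{lemma}\label{lemma:obstruction}
Let $\mcD$ be a decomposition of an open set $X\subseteq \R^n$ and let $N$ be a compact union of elements. Let $f,g$ be singular discs in $X$ with disjoint images, such that each point of their boundary loops lies outside $N$ and is an element of $\mcD$. Suppose that any two singular discs in $X$ with the same boundary values as $f$ and $g$ meet a common element contained in $N$. Then $\mcD$ is not shrinkable.
\end{lemma}

\begin{proof}
Otherwise there are homeomorphisms $\varphi_i$ of $X$ such that $\pi\varphi_i^{-1}\to\pi$ uniformly and $\diam\varphi_i(\Delta)<1/i$ for all $\Delta\in\mcD$. Since $\pi$ is proper, $\varphi_i^{-1}$ converges uniformly to the identity on the two boundary loops. For large $i$ we can therefore add annuli in $X\sm N$ to $\varphi_i^{-1}f$ and $\varphi_i^{-1}g$ so as to restore the boundary values. Hence some element $\Delta$ meets both $\varphi_i^{-1}f(D^2)$ and $\varphi_i^{-1}g(D^2)$. Then $\varphi_i(\Delta)$ meets both $f(D^2)$ and $g(D^2)$, which is impossible for large $i$.
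\end{proof}

\subsection{Rings}

It is convenient to describe a thickened cycle of codimension two by an equation.

\begin{defi}[Rings]
A \emph{ring} is a continuous function $\omega\colon\R^n\to\C$ whose \emph{support} $\supp\omega:=\{x : |\omega(x)|\leq 1\}$ is compact. A singular disc $f$ in $\R^n$ is \emph{essential} for $\omega$ if $\omega f$ has no continuous logarithm on the set $\{|\omega f|\geq 1\}\subseteq D^2$. We say that $\omega$ \emph{forces} the rings $\omega_1,\dots,\omega_k$ if each singular disc which is essential for $\omega$ is essential for some $\omega_i$.
\end{defi}

An essential disc meets the support. If $f(\partial D^2)$ misses $\supp\omega$ and $\omega f|_{\partial D^2}$ has nonzero winding number, then $f$ is essential for $\omega$.

\begin{lemma}\label{lemma:antoine}
For every $\eps>0$, every ring $\omega$ forces finitely many rings whose supports are pairwise disjoint, lie in $\supp\omega$ and have diameter less than $\eps$.
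\end{lemma}

\begin{proof}
For $j\in\Z$ let $C_j\subset\R\times\C$ be the circle of radius $3/4$ and centre $(j,0)$, lying in $\R\times\R$ for $j$ even and in $\R\times\sqrt{-1}\,\R$ for $j$ odd. These circles form an infinite Antoine chain. Recall that no nonzero power of the loop $\mu=\{0\}\times S^1$ is null homotopic in the complement of the chain. Indeed, cut the complement along the twice punctured planes $\{j\}\times\C$. Each piece is the complement of a clasp, so its group is free on two meridians, and $\mu$ is conjugate to their commutator. The image of the group of an adjacent punctured plane contains a meridian and a nontrivial commutator, so it is free of rank two. Thus the punctured planes are $\pi_1$-injective, and the assertion follows from van Kampen's theorem.

Let $T_j\cong S^1\times D^2$ be the closed $1/10$-neighbourhood of $C_j$. The $T_j$ are pairwise disjoint, and $T_j\subset\{(t,z) : |t-j|<1,\ |z|<9/10\}$. Extend the projection $T_j\to D^2$ to a continuous function $\psi_j\colon\R\times\C\to\C$ with $|\psi_j|>1$ outside $T_j$. Given a linear function $a\colon\R^n\to\R$, put $\omega_j:=\psi_j\circ(a,\omega)$. These rings have pairwise disjoint supports contained in $\supp\omega$. Only finitely many of the supports are nonempty, and $a$ varies by less than $2$ on each.

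Suppose that $f$ is essential for no $\omega_j$, and put $F:=(a,\omega)\circ f$. The function $\psi_jF$ has a purely imaginary logarithm on $\{|\psi_jF|=1\}$. Extend this logarithm over $F^{-1}(T_j)$, and replace the $D^2$ coordinate of $F$ there by its exponential. Doing so with purely imaginary extensions, for each $j$, we obtain a disc which misses the chain and agrees with $F$ on the open set $\{|\omega f|>9/10\}$. So $\omega f$ has winding number zero along every loop in this open set, and has a logarithm on it. Hence $f$ is not essential for $\omega$.

We have shown that $\omega$ forces those $\omega_j$ which have nonempty support. Apply this $n$ times, taking for $a$ a large multiple of each coordinate in turn.
\end{proof}

\subsection{Types and their traces}

Let $\mcR$ be the set of all rings, and identify subsets of $\mcR$ with points of the compact Hausdorff space $\{0,1\}^{\mcR}$. A singular disc $f$ determines the set $\sigma_f$ of rings for which it is essential.

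\begin{defi}[Types, traces and patches]
Let $\mcT$ be the closure in $\{0,1\}^{\mcR}$ of the set of all $\sigma_f$. Its points are called \emph{types}. The \emph{trace} $E_\sigma$ of a type $\sigma$ is the set of points $x\in\R^n$ such that every neighbourhood of $x$ contains the support of a ring in $\sigma$. A \emph{patch} is a nonempty relatively open subset of a trace.
\end{defi}

Traces are closed, and $E_{\sigma_f}\subseteq f(D^2)$. A condition involving finitely many rings which holds for all $\sigma_f$ holds for all types. So the rings in a type have nonempty supports, and if $\omega$ forces $\omega_1,\dots,\omega_k$, then every type containing $\omega$ contains some $\omega_i$.

\begin{lemma}\label{lemma:traces}
Traces have the following properties.
\begin{enumerate}
\item For each ring $\omega$ there is a compact totally disconnected set $C_\omega\subseteq\supp\omega$ which meets $E_\sigma$ for every type $\sigma$ containing $\omega$.
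\item If $\omega\in\sigma$, then every continuous $\omega'\colon E_\sigma\cap\supp\omega\to\C$ with $|\omega'-\omega|<1$ has a zero.
\item For every open $V\subseteq\R^n$ the set $\{\sigma : E_\sigma\cap V\neq\emptyset\}$ is open in $\mcT$.
\item Every patch contains a compact set of covering dimension at least two. In particular no patch lies in a line.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma~\ref{lemma:antoine} to $\omega$, then to each of the resulting rings, and so on, with $\eps=1/k$ at the $k$th stage. Let $C_\omega$ be the intersection over $k$ of the union of the supports at stage $k$. A type containing $\omega$ contains a sequence of these rings with nested supports, and the common point of those supports lies in its trace.

(2) Extend $\omega'$ over $\R^n$ so that $\delta:=\sup|\omega'-\omega|<1$. For $0<\eta<1-\delta$, the function $\omega'/\eta$ is a ring whose support $\{|\omega'|\leq\eta\}$ lies in $\{|\omega|<1\}$. On $\{|\omega|\geq 1\}$ we have $|\omega'/\omega-1|<1$, so $\omega'/\omega$ has a logarithm there. Hence $\omega$ forces $\omega'/\eta$. By (1), $|\omega'|\leq\eta$ somewhere on the compact set $E_\sigma\cap\supp\omega$. Now let $\eta\to 0$.

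(3) By (1), $E_\sigma$ meets $V$ if and only if $\sigma$ contains a ring with support in $V$.

(4) A patch of $E_\sigma$ contains $E_\sigma\cap\supp\omega$ for some $\omega\in\sigma$. Every map from a compactum of dimension at most one to $\C$ can be approximated by maps without zeros~\cite[Chapter~VI]{HW41}, so the assertion follows from (2).
\end{proof}

\subsection{Rich sets of segments}

Put
\[W^-:=\{0<h<1/3\},\qquad W^+:=\{2/3<h<1\},\qquad \Omega:=W^-\times W^+.\]
For $(x,y)\in\Omega$ let $\ell(x,y)$ be the segment in which the line through $x$ and $y$ meets the slab $\{0\leq h\leq 1\}$. We think of $x$ and $y$ as \emph{marked points} on this segment. For $\mcU\subseteq\Omega$ write
\[L(\mcU):=\bigcup_{(x,y)\in\mcU}\ell(x,y),\qquad M(\mcU):=\bigcup_{(x,y)\in\mcU}\{x,y\}.\]
Both sets are compact if $\mcU$ is. We write $\mcU'\Subset\mcU$ if the closure $\ol{\mcU'}$ is a compact subset of $\mcU$. For $s=(\sigma,\tau)\in\mcT^2$ put $E^-_s:=E_\sigma$ and $E^+_s:=E_\tau$.

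\begin{defi}[Rich sets]\label{defn:rich}
Let $\mcU\subseteq\Omega$ be open. A \emph{witness} for $s\in\mcT^2$ in $\mcU$ is a pair of nonempty finite sets $A_0\subset E^-_s$ and $B_0\subset E^+_s$ such that $A_0\times B_0\subset\mcU$ and $A_0\cup B_0$ lies in no plane. For a compact set $S\subseteq\mcT^2$, we call the open set $\mcU$ \emph{$S$-rich} if every $s\in S$ has a witness in $\mcU$.
\end{defi}

\begin{defi}[Skew pairs]
A pair of patches $(A,B)$ is \emph{skew} if no plane contains both a nonempty open subset of $A$ and a nonempty open subset of $B$.
\end{defi}

Skewness is inherited by smaller patches.

\begin{lemma}\label{lemma:rich}
Let $\mcU\subseteq\Omega$ be open and let $S\subseteq\mcT^2$ be compact.
\begin{enumerate}
\item A point $s$ has a witness in $\mcU$ if and only if there is a skew pair of patches $A\subseteq E^-_s$, $B\subseteq E^+_s$ with $A\times B\subset\mcU$. The set of such $s$ is open.
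\item If $\mcU$ is $S$-rich, then there is an $S$-rich set $\mcU'\Subset\mcU$.
\item If $\mcU$ is $S$-rich and $\eps>0$, then there is a finite set $\Phi$ of rings, with nonempty supports of diameter less than $\eps$ contained in $M(\mcU)$, which has the following property. If an open set $O\subseteq\R^n$ meets $E_\sigma\cap\supp\omega$ whenever $\sigma\in\mcT$ and $\omega\in\Phi\cap\sigma$, then $\mcU\cap(O\times O)$ is $S$-rich.
\end{enumerate}
\end{lemma}

We call $\Phi$ an \emph{$\eps$-frame} for $\mcU$.

\begin{proof}
A skew pair clearly contains a witness. Conversely, small neighbourhoods of the two halves of a witness are patches $A,B$ with $A\times B\subset\mcU$, whose union lies in no plane. If no patch in $A$ is planar, then $(A,B)$ is skew. Otherwise let $A'\subseteq A$ be a patch in a plane $\Pi$. Every patch in $\Pi$ spans $\Pi$, by Lemma~\ref{lemma:traces}(4). So $(A',B\sm\Pi)$ is skew if $B\not\subset\Pi$, and $(A\sm\Pi,B)$ is skew if $B\subset\Pi$.

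Now take a witness for $s=(\sigma,\tau)$. Surround its points by open balls of diameter less than $\eps$. Make them so small that the product of any lower ball with any upper ball has compact closure in $\mcU$, and that no plane meets all the balls. Choose a ring of $\sigma$ supported in each lower ball, and a ring of $\tau$ supported in each upper ball. The pairs of types containing these rings form a neighbourhood of $s$. For such a pair the traces meet the respective supports, and any choice of one point of the trace in each support is a witness. This finishes (1). Covering $S$ by finitely many of these neighbourhoods gives (2) and (3).
\end{proof}

\begin{rem}
If $A$, $B$ and a segment $\lambda$ lie in one plane, it can happen that every segment from $A$ to $B$ crosses $\lambda$. This is the reason for excluding planar configurations in Definition~\ref{defn:rich}.
\end{rem}

\section{Proof of the main theorem}\label{S:proof}

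Here is the statement once more.

\begin{thm}\label{thm:main}
For every $n\geq 3$ there is a Cantor set of pairwise disjoint straight line segments in $\R^n$, each joining $\{h=0\}$ to $\{h=1\}$, with the following properties.
\begin{enumerate}
\item There are loops $\gamma^-$ in $\{h<1/3\}$ and $\gamma^+$ in $\{h>2/3\}$, disjoint from the segments, such that any two singular discs in $\R^n$ bounded by $\gamma^-$ and $\gamma^+$ meet a common segment.
\item The decomposition $\mcD$ given by these segments is not shrinkable, and $\R^n/\mcD$ is not a manifold.
\end{enumerate}
\end{thm}

We deduce it from the next proposition, whose proof occupies Sections~\ref{S:confine} and~\ref{S:avoid}. Note that the case $S=S'$, $\mcU=\mcV$ is allowed.

\begin{prop}[Separation]\label{prop:separation}
Let $S,S'\subseteq\mcT^2$ be compact, let $\mcU$ be $S$-rich and let $\mcV$ be $S'$-rich. Then there are an $S$-rich set $\mcU'\Subset\mcU$ and an $S'$-rich set $\mcV'\Subset\mcV$ with
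\[L(\ol{\mcU'})\cap L(\ol{\mcV'})=\emptyset.\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose affinely independent points $p_1,p_2,p_3\in W^-$ and $p_4\in W^+$. For small $r>0$ define rings
\[\omega_i(x):=\tfrac{10}{r}\Big(h(x)-h(p_i)+\sqrt{-1}\,\big(|x-p_i|-r\big)\Big),\qquad i=1,\dots,4.\]
Their supports are tubular neighbourhoods of round $(n-2)$-spheres. We take $r$ so small that the supports are disjoint, the first three lie in $W^-$, the last lies in $W^+$, and no plane meets all four. The set
\[S_0:=\{(\sigma,\tau)\in\mcT^2 : \omega_1,\omega_2,\omega_3\in\sigma,\ \omega_4\in\tau\}\]
is compact, and $\mcU_0:=\Omega$ is $S_0$-rich by Lemma~\ref{lemma:traces}(1). Choose loops $\gamma^\pm$ in $W^\pm$ which miss the supports, such that $\omega_1\gamma^-$, $\omega_2\gamma^-$, $\omega_3\gamma^-$ and $\omega_4\gamma^+$ all have winding number one. If $f$ and $g$ are bounded by these loops, or by loops sufficiently close to them, then $(\sigma_f,\sigma_g)\in S_0$. In particular $S_0\neq\emptyset$.

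Starting from $(S_0,\mcU_0)$ we build a finitely branching rooted tree of pairs $(S_w,\mcU_w)$, where $S_w$ is compact and nonempty and $\mcU_w$ is $S_w$-rich. Each vertex $w$ of depth $k$ is to have at least two children, which satisfy:
\begin{itemize}
\item[(a)] the sets $S_u$, for $u$ a child of $w$, have union $S_w$;
\item[(b)] $\mcU_u\Subset\mcU_w$ and $\diam\mcU_u<2^{-k}$ for each child $u$;
\item[(c)] $L(\ol{\mcU_u})\cap L(\ol{\mcU_{u'}})=\emptyset$ for distinct children $u,u'$.
\end{itemize}
To find the children, let $s\in S_w$. By Lemma~\ref{lemma:rich}(1), and since skewness passes to smaller patches, $s$ has a witness in an open set of diameter less than $2^{-k}$ with compact closure in $\mcU_w$. This open set is rich for a compact neighbourhood of $s$ in $S_w$. Take finitely many such neighbourhoods which cover $S_w$, repeating one if necessary so that there are at least two. This achieves (a) and (b). Then apply Proposition~\ref{prop:separation} to each pair of children in turn, to achieve (c).

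Let
\[Z:=\bigcap_{k\geq 1}\ \bigcup_{w\text{ of depth }k}\ol{\mcU_w}\ \subset\ \Omega.\]
By (b) and (c), $Z$ is a Cantor set, and the segments $\ell(z)$, $z\in Z$, are pairwise disjoint. They form a compact family, so they define a decomposition $\mcD$. Their union $N:=L(Z)$ is homeomorphic to $Z\times[0,1]$. A one dimensional compactum is nowhere dense and separates no connected open subset of $\R^n$~\cite[Chapter~IV]{HW41}. So after an arbitrarily small change, $\gamma^-$ and $\gamma^+$ are piecewise linear loops which miss $N$.

Let $f$ and $g$ be singular discs bounded by $\gamma^-$ and $\gamma^+$, and put $s:=(\sigma_f,\sigma_g)\in S_0$. By (a) there is an infinite branch of the tree along which $s\in S_w$. The closed set $E^-_s\times E^+_s$ meets every $\mcU_w$ on this branch, so it contains the point $(x,y)\in Z$ determined by the branch. Then $x\in f(D^2)$ and $y\in g(D^2)$, so both discs meet $\ell(x,y)$. This proves (1).

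The loops $\gamma^\pm$ bound singular discs in the disjoint convex sets $W^\pm$. So $\mcD$ is not shrinkable, by (1) and Lemma~\ref{lemma:obstruction}. The quotient is connected and contains $\R^n\sm N$ as an open subset, so if it were a manifold it would have dimension $n$. This is excluded by Theorem~\ref{thm:approx}.
\end{proof}

\section{Confining segments to codimension two}\label{S:confine}

The aim of this section is Proposition~\ref{prop:confine}. The sets of affine hyperplanes and of flats carry their usual manifold topologies. We will use that $(H,H')\mapsto H\cap H'$ is a continuous open map from pairs of nonparallel hyperplanes to flats.

\subsection{Flats which meet a trace}

\begin{lemma}\label{lemma:grid}
Let $x\in E_\sigma$ and let $V$ be a neighbourhood of $x$. Let $\mcO$ and $\mcO'$ be open sets of hyperplanes, each of which has a member passing through $x$. Then there are a ring $\omega\in\sigma$ with support in $V$, a number $\delta>0$, and nonempty open sets $\mcO_1,\dots,\mcO_p\subseteq\mcO$ and $\mcO'_1,\dots,\mcO'_q\subseteq\mcO'$ with the following property. Whenever $H_i\in\mcO_i$ and $H'_j\in\mcO'_j$ for all $i,j$, the vector $v\in\R^n$ satisfies $|v|<\delta$, and $\sigma'$ is a type containing $\omega$, one of the sets $(H_i\cap H'_j)+v$ meets $E_{\sigma'}\cap\supp\omega$.
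\end{lemma}

\begin{proof}
Any two distinct points close enough to $x$ are strictly separated by a member of $\mcO$: move the given hyperplane to their midpoint, and tilt it slightly if necessary. The same holds for $\mcO'$. Choose $\omega\in\sigma$ with support in $V$ and this close to $x$. The pairs $a,b\in\supp\omega$ with $|\omega(a)-\omega(b)|\geq 1/4$ form a compact set, and strict separation is an open condition. So we can choose $\delta$, the $\mcO_i$ and the $\mcO'_j$ in such a way that, for all $H_i$, $H'_j$ and $v$ as in the statement, each such pair is strictly separated by some $H_i+v$ and by some $H'_j+v$.

Let $u$ be the real part of $\omega$ on $\supp\omega$, and put $\tilde u:=\sgn(u)\max\{|u|-1/4,0\}$. Let $G$ be a component of the complement of $\Sigma:=\bigcup_i(H_i+v)$. Any two values of $u$ on $G\cap\supp\omega$ differ by less than $1/4$, so there is a sign $e_G=\pm1$ with $e_G\tilde u\geq 0$ there. Define
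\[u'(a):=\tilde u(a)+e_G\min\{d(a,\Sigma),1/8\}\quad\text{for }a\in G\cap\supp\omega,\]
and $u':=\tilde u$ on $\Sigma\cap\supp\omega$. Then $u'$ is continuous, $|u'-u|\leq 3/8$, and all zeros of $u'$ lie on $\Sigma$. Treat the imaginary part in the same way, using the hyperplanes $H'_j+v$. We obtain $\omega'$ with $|\omega'-\omega|\leq 3/4$, all of whose zeros lie on the sets $(H_i\cap H'_j)+v$. Now apply Lemma~\ref{lemma:traces}(2) to $\sigma'$.
\end{proof}

\begin{lemma}\label{lemma:one-patch}
Let $A$ be a patch and let $\mcP$ be an open set of flats, one of which meets $A$. Then $\mcP$ has a nonempty open subset all of whose members meet $A$.
\end{lemma}

\begin{proof}
Write $A=E_\sigma\cap V$ with $V$ open. Choose a point $x\in A$ on a member of $\mcP$, and open sets $\mcO,\mcO'$ as in Lemma~\ref{lemma:grid} such that $H\cap H'\in\mcP$ for all $H\in\mcO$ and $H'\in\mcO'$. Apply that lemma. The flats which miss the compact set $E_\sigma\cap\supp\omega$ form an open set. If it were dense in $\mcP$, then for an open dense set of choices in $\prod\mcO_i\times\prod\mcO'_j$ every $H_i\cap H'_j$ would belong to it. This contradicts Lemma~\ref{lemma:grid}.
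\end{proof}

Lemma~\ref{lemma:one-patch} is a weak relative of the results on Chogoshvili's problem about stable intersections of compacta with affine subspaces; see~\cite{DLR97}. We need flats which meet two patches at once. For this we use the following case of Va\u{\i}n\v{s}te\u{\i}n's first theorem on maps which lower dimension~\cite[Section~4.3]{Eng78}.

\begin{thm}[Va\u{\i}n\v{s}te\u{\i}n]\label{thm:vainstein}
Let $\rho\colon X\to Y$ be a map of compact metric spaces. Suppose that $Y$ and all fibres of $\rho$ have dimension at most one, and that the set of points of $Y$ with a one dimensional fibre has dimension at most zero. Then $\dim X\leq 1$. \qed
\end{thm}

\begin{lemma}\label{lemma:two-patches}
Let $A\subset W^-$ and $B\subset W^+$ be a skew pair of patches. Then there is a nonempty open set of flats, each of which meets both $A$ and $B$.
\end{lemma}

\begin{proof}
Choose a compact set $B_1\subset B$ with $\dim B_1\geq 2$. If $A$ lies in a plane $\Pi$, choose $B_1$ in the patch $B\sm\Pi$. In either case, for every $y\in B_1$ the set $A\cup\{y\}$ lies in no plane.

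Suppose first that for every $x\in A$ there is a nonempty open set of linear subspaces $\Lambda$ of codimension two such that $x+\Lambda$ meets $B_1$. For each member $G$ of a countable base of nonempty open sets of the Grassmannian, the set
\[\{x\in A : (x+\Lambda)\cap B_1\neq\emptyset\text{ for all }\Lambda\in G\}\]
is closed in $A$. These sets cover the locally compact space $A$, so by Baire's theorem one of them contains a patch $A'$. Apply Lemma~\ref{lemma:one-patch} to $A'$ and the set of flats with direction in this $G$. The resulting flats meet $A'$, and therefore also $B_1$.

In the remaining case there is a point $x\in A$ such that the flats missing $B_1$ form an open dense subset of the flats through $x$. Let $\rho\colon B_1\to\{h=1\}$ be radial projection from $x$, and put $Y:=\rho(B_1)$.

\begin{claim}
We have $\dim Y\leq 1$.
\end{claim}

In $\{h=1\}\cong\R^{n-1}$, the affine subspaces of codimension two which miss $Y$ are open and dense. Given $\eps>0$, choose finitely many hyperplanes of $\{h=1\}$ such that any two points of $Y$ at distance at least $\eps$ are strictly separated by one of them. After a small perturbation no point of $Y$ lies on two of the hyperplanes. The closures of the complementary regions then give a finite closed cover of $Y$ of mesh at most $\eps$, in which each point is covered at most twice. This proves the claim.

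For $k\in Y$ and a nondegenerate closed interval $I\subset(2/3,1)$ with rational endpoints, let $J_k^I$ be the part of the line through $x$ and $k$ on which $h\in I$. The points of $Y$ with a one dimensional fibre form the union of the countably many compact sets $\{k : J^I_k\subseteq B_1\}$. Since $\dim B_1\geq 2$, Theorem~\ref{thm:vainstein} and the countable sum theorem show that one of these sets has positive dimension. It therefore contains a nondegenerate continuum $\kappa$. We fix this $I$ and drop it from the notation.

Pick $k_0\in\kappa$, and let $y$ be the midpoint of $J_{k_0}$. There are $x',x''\in A$ such that $x,y,x',x''$ are affinely independent. Choose a hyperplane $H'$ through $y,x',x''$ which misses $x$. It strictly separates the two ends of $J_{k_0}$. After replacing $\kappa$ by a small nondegenerate subcontinuum containing $k_0$, it strictly separates the two ends of $J_k$ for every $k\in\kappa$.

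Let $k_1\in\kappa\sm\{k_0\}$. The planes spanned by $x,y,x'$ and by $x,y,x''$ meet only in the line through $x$ and $y$, which does not contain $k_1$. So we may assume that $x,x',k_0,k_1$ are affinely independent. Choose a hyperplane $H$ through $x$ and $x'$ which strictly separates $k_0$ from $k_1$. It also strictly separates $J_{k_0}$ from $J_{k_1}$.

These separation properties persist for all pairs $(\tilde H,\tilde H')$ near $(H,H')$. The points $\tilde H'\cap J_k$, for $k\in\kappa$, then form a continuum in $B_1$ which has points on both sides of $\tilde H$. So $\tilde H\cap\tilde H'$ meets $B_1$. We have found an open set of flats which all meet $B_1$. It contains $H\cap H'$, which passes through $x'\in A$, and Lemma~\ref{lemma:one-patch} completes the proof.
\end{proof}

\subsection{Finitely many flats suffice}

Traces depend only semicontinuously on types, so a flat which meets $E^-_s$ and $E^+_s$ need not meet the traces of nearby pairs. We overcome this with the following form of the Halpern--L\"auchli theorem. No measurability is assumed of the colouring.

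\begin{thm}[Halpern, L\"auchli]\label{thm:HL}
Let $\mcO$ and $\mcO'$ be nonempty manifolds, and colour each point of $\mcO\times\mcO'$ red or blue. Then there are a colour and nonempty open sets $\mcQ\subseteq\mcO$ and $\mcQ'\subseteq\mcO'$ with the following property. For all nonempty open sets $\mcO_1,\dots,\mcO_p\subseteq\mcQ$ and $\mcO'_1,\dots,\mcO'_q\subseteq\mcQ'$ there are $H_i\in\mcO_i$ and $H'_j\in\mcO'_j$ such that all the pairs $(H_i,H'_j)$ have that colour.
\end{thm}

\begin{proof}
Take a coordinate cube in each manifold, and consider the two trees of dyadic subcubes. Give a pair of subcubes the colour of the pair of their centres. By \cite[Theorem~1]{HL66} there are a colour and a level $b$ such that for every $k$ the following holds. There are two cubes of level $b$, and two sets of cubes whose product has that colour, such that each subcube of level $b+k$ of either cube contains a member of the corresponding set. Some pair of cubes of level $b$ occurs for infinitely many $k$. Let $\mcQ$ and $\mcQ'$ be their interiors.
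\end{proof}

\begin{lemma}\label{lemma:finite}
Let $s\in\mcT^2$, and let $V^\pm\subseteq W^\pm$ be open sets such that $E^-_s\cap V^-$ and $E^+_s\cap V^+$ form a skew pair of patches. Then there are a finite set $F$ of flats, a neighbourhood $\mcN$ of $s$ and $\delta>0$ such that, for all $s'\in\mcN$ and $|v|<\delta$, there is $\Lambda\in F$ for which $\Lambda+v$ meets both $E^-_{s'}\cap V^-$ and $E^+_{s'}\cap V^+$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:two-patches} there are nonempty open sets of hyperplanes $\mcO,\mcO'$ such that, for $H\in\mcO$ and $H'\in\mcO'$, the intersection $H\cap H'$ is a flat which meets both $E^\pm_s\cap V^\pm$.

Suppose that the lemma fails. Direct the triples $\alpha=(F,\mcN,\delta)$ by letting $F$ grow and $\mcN$ and $\delta$ shrink. For each $\alpha$ there are $s_\alpha\in\mcN$ and $|v_\alpha|<\delta$ such that no $\Lambda+v_\alpha$ with $\Lambda\in F$ meets both $E^\pm_{s_\alpha}\cap V^\pm$. Let $\chi_\alpha$ colour $(H,H')\in\mcO\times\mcO'$ red if $(H\cap H')+v_\alpha$ misses $E^-_{s_\alpha}\cap V^-$, and blue otherwise. If $H\cap H'\in F$ and the pair is blue, then $(H\cap H')+v_\alpha$ misses $E^+_{s_\alpha}\cap V^+$. The space of colourings is compact in the product topology, so the net $(\chi_\alpha)$ has a cluster point $\chi$.

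Apply Theorem~\ref{thm:HL} to $\chi$, and suppose that the resulting colour is red. Some point $x\in E^-_s\cap V^-$ lies on a member of $\mcQ$ and on a member of $\mcQ'$. Apply Lemma~\ref{lemma:grid} to $x$, $V^-$, $\mcQ$ and $\mcQ'$, to obtain a ring $\omega$, a number $\delta_0$ and open sets $\mcO_i$, $\mcO'_j$. Choose $H_i\in\mcO_i$ and $H'_j\in\mcO'_j$ such that all pairs $(H_i,H'_j)$ are red for $\chi$.

For all sufficiently large $\alpha$ the set $F$ contains every $H_i\cap H'_j$, the first type of $s_\alpha$ contains $\omega$, and $|v_\alpha|<\delta_0$. For some such $\alpha$ the colourings $\chi_\alpha$ and $\chi$ agree on the finitely many pairs $(H_i,H'_j)$. Then every $(H_i\cap H'_j)+v_\alpha$ misses $E^-_{s_\alpha}\cap V^-$, contrary to Lemma~\ref{lemma:grid}. If the colour is blue, the same argument applies to the second type and $V^+$.
\end{proof}

\begin{prop}[Confinement]\label{prop:confine}
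Let $\mcU$ be $S$-rich and let $\theta>0$. Then there are $\delta>0$ and compact polyhedra $K_1,\dots,K_r\subset\R^n$ of dimension at most $n-2$, each lying in the open $\theta$-neighbourhood of a segment $\ell(z)$ with $z\in\mcU$, which have the following property. If $|v_j|<\delta$ for all $j$, and $O$ is any open set containing $\bigcup_j(K_j+v_j)$, then
\[\mcU_O:=\{z\in\mcU : \ell(z)\subset O\}\]
is $S$-rich.
\end{prop}

\begin{proof}
Fix $s\in S$. By compactness of $S$ it is enough to find one polyhedron $K$, a neighbourhood $\mcN$ of $s$ and $\delta>0$, such that every $s'\in\mcN$ has a witness in $\mcU_O$ whenever $|v|<\delta$ and $O\supset K+v$.

Take a skew pair for $s$ whose product lies in $\mcU$, and a point $(x_0,y_0)$ of this product. Let $P$ be a compact polyhedral neighbourhood of $\ell(x_0,y_0)$ inside its open $\theta$-neighbourhood. Choose open balls $V^-\ni x_0$ and $V^+\ni y_0$ so small that $V^-\times V^+\Subset\mcU$, that $L(\ol{V^-\times V^+})$ lies in the interior of $P$, and that the patches $E^\pm_s\cap V^\pm$ are skew. Let $F$, $\mcN$ and $\delta$ be given by Lemma~\ref{lemma:finite}. Decrease $\delta$ below the distance from $L(\ol{V^-\times V^+})$ to $\R^n\sm P$, and put $K:=P\cap\bigcup_{\Lambda\in F}\Lambda$.

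Let $|v|<\delta$ and $O\supset K+v$. If $x\in\ol{V^-}$ and $y\in\ol{V^+}$ both lie on $\Lambda+v$, with $\Lambda\in F$, then $\ell(x,y)\subset K+v$. By compactness there is $\eta>0$ such that $\ell(x,y)\subset O$ as soon as such $x$ and $y$ are both within $\eta$ of $\Lambda+v$. Given $s'\in\mcN$, let $A_\Lambda\subseteq E^-_{s'}\cap V^-$ and $B_\Lambda\subseteq E^+_{s'}\cap V^+$ consist of the points within $\eta$ of $\Lambda+v$. Then $A_\Lambda\times B_\Lambda\subset\mcU_O$.

Suppose that $s'$ has no witness in $\mcU_O$. Then whenever $A_\Lambda$ and $B_\Lambda$ are both nonempty, their union lies in a plane $\Pi_\Lambda$. Let $w$ be any vector with $|w|<\delta$ and $|w-v|<\eta$. By Lemma~\ref{lemma:finite}, some $\Lambda+w$ meets both $A_\Lambda$ and $B_\Lambda$. It then contains a line of $\Pi_\Lambda$. So the set of differences $\Pi_\Lambda-\Lambda$ is an affine subspace of dimension at most $n-1$, and it contains $w$. Thus finitely many proper affine subspaces cover a neighbourhood of $v$ in $\R^n$, which is absurd.
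\end{proof}

\section{Avoiding thin polyhedra}\label{S:avoid}

\subsection{Configurations with few transversals}

Put $c:=\binom{n+1}{2}$.

\begin{lemma}\label{lemma:configuration}
Let $A\subset W^-$ and $B\subset W^+$ be a skew pair of patches and let $m\geq 3$. Then there are $x_1,\dots,x_m\in A$ and $y_1,\dots,y_m\in B$ such that:
\begin{enumerate}
\item no plane contains three of the $x_k$ and one of the $y_l$, or three of the $y_l$ and one of the $x_k$;
\item a segment or a point which misses all the $x_k$ and $y_l$ meets $\ell(x_k,y_l)$ for at most $4c$ pairs $(k,l)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We impose finitely many open dense conditions on $A^m\times B^m$. Each instance of (1) is open. For density, suppose that $A_1,A_2,A_3\subseteq A$ and $B'\subseteq B$ are patches such that every quadruple in their product is coplanar. Choose noncollinear points $a_i\in A_i$, spanning a plane $\Pi$. Then $B'\subset\Pi$, and $B'$ spans $\Pi$. The same applies when $a_1$ is moved slightly within $A_1$, so a neighbourhood of $a_1$ in $A_1$ lies in $\Pi$. This contradicts skewness. The other half of (1) is symmetric.

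For $x\in\R^n$ write $\hat x:=(x,1)\in\R^{n+1}$.

\begin{claim}
For all patches $A'\subseteq A$, $B'\subseteq B$ and every nonzero $\beta\in\bigwedge^2\R^{n+1}$, there are $x\in A'$ and $y\in B'$ with $\hat x\wedge\hat y\wedge\beta\neq 0$.
\end{claim}

Let $U$ and $V$ be the linear spans of the vectors $\hat x$, $x\in A'$, and $\hat y$, $y\in B'$. Both have dimension at least three, and $\dim(U+V)\geq 4$ by skewness. Hence for a dense set of $\xi\in U$, the image of $V$ in $\R^{n+1}/\R\xi$ has dimension at least three. If the claim fails, then $\xi\wedge\zeta\wedge\beta=0$ for all $\xi\in U$ and $\zeta\in V$. Now the vectors whose wedge product with a given nonzero bivector vanishes form a space of dimension at most two. So $\beta$ has zero image in $\bigwedge^2(\R^{n+1}/\R\xi)$, that is $\xi\wedge\beta=0$, for a dense set of $\xi\in U$. As $\dim U\geq 3$, the same fact gives $\beta=0$. This proves the claim.

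Call a set of pairs $(k,l)$ a \emph{matching} if no two of them have the same $k$ or the same $l$. For each matching of size $c$ we require that the equations $\hat x_k\wedge\hat y_l\wedge\beta=0$, with $(k,l)$ in the matching, have only the solution $\beta=0$. This is an open condition. It is dense because $\dim\bigwedge^2\R^{n+1}=c$, and by the claim the pairs $(x_k,y_l)$ can be chosen one at a time, in prescribed patches, so that each lowers the dimension of the solution space until it is zero. If the line through $a\neq b$ meets $\ell(x_k,y_l)$, then $\beta=\hat a\wedge\hat b$ satisfies the corresponding equation. So no line meets all the segments of a matching of size $c$.

Let $\lambda$ be as in (2), and let $\Gamma$ be the bipartite graph whose edges are the pairs $(k,l)$ with $\lambda\cap\ell(x_k,y_l)\neq\emptyset$. A plane containing $\lambda$ and $y_l$ contains $x_k$ for each edge $(k,l)$, since $y_l\notin\lambda$. So by (1) and symmetry, all vertices of $\Gamma$ have degree at most two. A maximal matching in $\Gamma$ has fewer than $2c$ vertices, and every edge has an end among them. Hence $\Gamma$ has at most $4c$ edges.
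\end{proof}

In the next proposition it is essential that $\theta$ is independent of the number of polyhedra. Compactness of $\mcL$ refers to the Hausdorff metric.

\begin{prop}[Avoidance]\label{prop:avoid}
Let $\mcV$ be $S$-rich, and let $\mcL$ be a compact family of segments and points, all disjoint from $M(\mcV)$. Then there is $\theta>0$ with the following property. Let $K_1,\dots,K_r$ be compact polyhedra of dimension at most $n-2$, each lying in the open $\theta$-neighbourhood of a member of $\mcL$. Then there are arbitrarily small vectors $v_1,\dots,v_r$ such that
\[\mcV^*:=\{z\in\mcV : \ell(z)\cap(K_j+v_j)=\emptyset\text{ for all }j\}\]
is $S$-rich.
\end{prop}

\begin{proof}
Put $m:=8cn+3$. For $s\in S$ take a skew pair with product in $\mcV$, and points $x_k,y_l$ as in Lemma~\ref{lemma:configuration}. These points lie in $M(\mcV)$, so each $\lambda\in\mcL$ meets at most $4c$ of the segments $\ell(x_k,y_l)$. For any $4c+1$ of the segments, the largest of their distances from $\lambda$ is thus a positive continuous function on $\mcL$. So there are $\theta_s>0$ and open balls $X_k\ni x_k$ and $Y_l\ni y_l$, with all $X_k\times Y_l\subset\mcV$, such that for every choice of one point in each ball:
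\begin{itemize}
\item[(a)] condition (1) of Lemma~\ref{lemma:configuration} holds;
\item[(b)] the $\theta_s$-neighbourhood of any $\lambda\in\mcL$ meets at most $4c$ of the $m^2$ segments.
\end{itemize}
By Lemma~\ref{lemma:traces}(3), the points $s'$ such that $E^-_{s'}$ meets every $X_k$ and $E^+_{s'}$ meets every $Y_l$ form a neighbourhood of $s$. Cover $S$ by finitely many of these neighbourhoods, and let $\theta$ be the least of the corresponding $\theta_s$. Now let the $K_j$ be given.

\begin{claim}
For almost every $(v_1,\dots,v_r)\in(\R^n)^r$ the following holds. For all $x_1,\dots,x_m\in W^-$ and $y_1,\dots,y_m\in W^+$, at most $2nm$ of the sets $K_j+v_j$ meet $\bigcup_{k,l}\ell(x_k,y_l)$.
\end{claim}

Suppose that $q:=2nm+1$ of the sets meet this union. For each of these indices $j$ we have
\[v_j=(1-t_j)\,x_{k(j)}+t_j\,y_{l(j)}-z_j,\]
where $t_j\in\R$ and $z_j$ lies in a simplex of $K_j$. There are finitely many choices of the indices and the simplices. For each choice, these $q$ vectors together form a point of $\R^{nq}$ which depends polynomially on at most $2nm+q(n-1)=nq-1$ real parameters. Such points form a null set, which proves the claim.

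Choose the $v_j$ as in the claim, as small as desired, and so small that each $K_j+v_j$ still lies in the $\theta$-neighbourhood of a member of $\mcL$. The set $\mcV^*$ is open. Given $s'\in S$, use one of the finitely many systems of balls to pick $x_k\in E^-_{s'}\cap X_k$ and $y_l\in E^+_{s'}\cap Y_l$. By the claim and (b), at most $2nm\cdot 4c$ of the $m^2$ pairs $(x_k,y_l)$ lie outside $\mcV^*$. At least $3m$ pairs remain, so some $y_l$ occurs in three of them. By (a), these three pairs give a witness for $s'$ in $\mcV^*$.
\end{proof}

\subsection{Separating two rich sets}

\begin{proof}[Proof of Proposition~\ref{prop:separation}]
We shrink $\mcU$ and $\mcV$ in three steps, keeping them $S$-rich and $S'$-rich respectively, and keeping their names. We use Lemma~\ref{lemma:rich}(2) without further comment to pass to relatively compact subsets.

\emph{Step 1: we arrange that $M(\ol\mcU)\cap M(\ol\mcV)=\emptyset$.}
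Let $\Phi$ be a $1$-frame for $\mcV$, and let $C:=\bigcup_{\omega\in\Phi}C_\omega$, with $C_\omega$ as in Lemma~\ref{lemma:traces}(1). This compact set has dimension at most zero, so it contains no patch. Removing $C$ from both members of a skew pair therefore leaves a skew pair. By Lemma~\ref{lemma:rich}(1) we may shrink $\mcU$ so that the compact set $M(\ol\mcU)$ misses $C$. Its complement $O$ contains $C$, so $\mcV\cap(O\times O)$ is $S'$-rich by the property of a frame. Replace $\mcV$ by a relatively compact $S'$-rich subset of this set.

\emph{Step 2: we arrange that $L(\ol\mcU)\cap M(\mcV)=\emptyset$.}
By Step~1 we can apply Proposition~\ref{prop:avoid} to the rich set $\mcU$, with $\mcL$ the family of points of $M(\ol\mcV)$. This gives a number $\theta$. Let $\Phi$ now be a $\theta$-frame for $\mcV$. For $\omega\in\Phi$ choose a compact polyhedral neighbourhood $P_\omega$ of $\supp\omega$ of diameter less than $\theta$. Choose a piecewise linear map $\omega'\colon P_\omega\to\C$ in general position with $|\omega'-\omega|<1/2$. Its zero set $K_\omega$ is a compact polyhedron of dimension at most $n-2$, and it lies in the open $\theta$-neighbourhood of a point of $M(\mcV)$.

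For all small $v$, the function $x\mapsto\omega'(x-v)$ is defined on $\supp\omega$ and differs from $\omega$ by less than $1$. So by Lemma~\ref{lemma:traces}(2), $K_\omega+v$ meets $E_\sigma\cap\supp\omega$ for every type $\sigma$ containing $\omega$. Proposition~\ref{prop:avoid} provides such small vectors $v_\omega$ and allows us to shrink $\mcU$ so that the compact set $L(\ol\mcU)$ misses every $K_\omega+v_\omega$. Let $O$ be the complement of $L(\ol\mcU)$. By the property of a frame, $\mcV\cap(O\times O)$ is $S'$-rich, and we take it as the new $\mcV$.

\emph{Step 3: we separate the segments.}
By Step~2 we can apply Proposition~\ref{prop:avoid} to the rich set $\mcV$, with $\mcL:=\{\ell(z) : z\in\ol\mcU\}$. This gives a new number $\theta$. Apply Proposition~\ref{prop:confine} to $\mcU$ and this $\theta$, to obtain $K_1,\dots,K_r$ and $\delta$. By Proposition~\ref{prop:avoid} there are vectors with $|v_j|<\delta$ and an $S'$-rich set $\mcV'\Subset\mcV$ such that $L(\ol{\mcV'})$ misses every $K_j+v_j$. The open set $O:=\R^n\sm L(\ol{\mcV'})$ contains these translates, so $\mcU_O$ is $S$-rich. Any $S$-rich set $\mcU'\Subset\mcU_O$ is as required.
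\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Further examples}\label{S:examples}

In this section $N$ denotes the union of the segments of Theorem~\ref{thm:main}, and $\gamma^\pm$ are the piecewise linear loops from its proof.

\subsection{The result of Halverson and Repov\v{s}}

By \cite[Theorem~3.1]{HR13}, if $n\geq 4$ and $\mcD$ is a decomposition of $\R^n$ into convex sets, then $(\R^n/\mcD)\times\R$ is an $(n+1)$-manifold. Theorem~\ref{thm:main} shows that the factor $\R$ cannot be dropped. In fact the quotient need not be Euclidean anywhere.

\begin{cor}\label{cor:nowhere}
For every $n\geq 4$ there is a decomposition $\mcD$ of $\R^n$ into points and straight line segments such that $(\R^n/\mcD)\times\R\cong\R^{n+1}$, but no open subset of $\R^n/\mcD$ is homeomorphic to $\R^n$.
\end{cor}

\begin{proof}
Fix singular discs in $W^\pm$ bounded by $\gamma^\pm$. Let $U_1,U_2,\dots$ be a base of nonempty open subsets of $\R^n$. Inductively choose a ball in $U_i$ of diameter less than $1/i$ which misses the compact nowhere dense set $\bigcup_{j<i}(N_j\cup\gamma^-_j\cup\gamma^+_j)$. By a similarity, place in this ball a copy $N_i$, $\gamma_i^\pm$ of the segments and the loops, together with the two discs. The segments of all the $N_i$ are pairwise disjoint. Since $\diam N_i\to 0$, they define a decomposition $\mcD$, and every point of every $\gamma_i^\pm$ is an element of $\mcD$.

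If $U$ is a nonempty open subset of the quotient, then $\pi^{-1}(U)$ contains one of the balls. By Lemma~\ref{lemma:obstruction} the restriction of $\mcD$ to $\pi^{-1}(U)$ is not shrinkable, so $U$ is not an $n$-manifold by Theorem~\ref{thm:approx}. On the other hand $(\R^n/\mcD)\times\R$ is an $(n+1)$-manifold by~\cite{HR13}. It is the quotient of $\R^{n+1}$ by a decomposition into points and segments, so it is homeomorphic to $\R^{n+1}$, again by Theorem~\ref{thm:approx}.
\end{proof}

\subsection{A linear isotopy of a Cantor set}

Reading $h$ as time, our segments describe a Cantor set of particles which move with constant velocities and never collide.

\begin{cor}
For every $d\geq 2$ there are a Cantor set $C\subset\R^d$ and a continuous map $e\colon C\to\R^d$ such that $e_t(x):=(1-t)x+te(x)$ is an embedding for every $t\in[0,1]$, but the isotopy $e_t$ does not extend to an isotopy of $\R^d$ through homeomorphisms.
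\end{cor}

\begin{proof}
Take $n=d+1$. Let $C$ be the set of lower ends of the segments, and let $e$ send the lower end of a segment to its upper end. An extension of $e_t$ would give a homeomorphism of $\R^d\times\R$ carrying $C\times[0,1]$ onto $N$. The complement of $C\times[0,1]$ is simply connected, since a loop in it can be perturbed so that its projection to $\R^d$ misses $C$, and then translated above height one. So $\gamma^-$ would bound a singular disc missing $N$, contrary to Theorem~\ref{thm:main}(1).
\end{proof}

\end{document}
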